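\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ci}{\mathcal{C}^{<\infty}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\begin{abstract}
We prove that every sequence of real numbers has a subsequence that is interpolated by a germ in a Hardy field. The germ can be found over any given countable, or more generally short, Hardy field. The proof analyses the cut of the sequence by means of the natural valuation and iterated logarithmic derivatives; transexponential growth is one of three possible outcomes. We show that the subsequences can always be taken in a given ultrafilter $\U$ if and only if $\U$ is Ramsey. Under the continuum hypothesis, this yields a Hardy field of analytic germs that is mapped isomorphically onto the hyperreal field $\R^\N/\U$ by evaluation. This Hardy field is a maximal chain of continuous germs and expands to an ordered transexponential field.
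\end{abstract}

\title{Hardy fields through arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Du Bois-Reymond's idea of a complete, totally ordered scale of growth has been made precise in two ways. Hausdorff \cite{hausdorff} studied maximal chains under eventual dominance, which he called pantachies. Hardy \cite{hardy} studied scales that are closed under differentiation, and these led to the notion of a Hardy field. Every o-minimal expansion of the real field has a Hardy field of definable germs, and since Miller's growth dichotomy \cite{miller} it has been a central problem to determine which growth is compatible with tameness. This problem motivates the valuation theoretic study of ordered transexponential fields by Krapp and Kuhlmann \cite{kk}. Their real transexponential $T_\R$ lies in no Hardy field, as it fails to be twice continuously differentiable at each positive integer. However, Sj\"odin \cite{sjodin} constructed germs in Hardy fields that exceed any given continuous function, Boshernitzan \cite{bosh86} obtained analytic ones, and Padgett \cite{padgett} built a transexponential Hardy field closed under composition. The strongest existence theorem of this kind is due to Aschenbrenner, van den Dries and van der Hoeven \cite{gaps}: if $A<B$ are countable subsets of a Hardy field, then some Hardy field extension has an element between $A$ and $B$.

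These theorems prescribe inequalities. In this paper, we show that one can prescribe \emph{values}, and that on a subsequence they are subject to no restriction at all:
\begin{quote}
\emph{Let $H$ be a countable Hardy field, let $t_1<t_2<\dots$ tend to infinity and let $w_1,w_2,\dots$ be real numbers. Then some germ $y$ in a Hardy field extension of $H$ satisfies $y(t_k)=w_k$ for infinitely many $k$.}
\end{quote}
The elementary fact that every sequence has a monotone subsequence thus extends to all algebraic differential inequalities at once. As a consequence, under the continuum hypothesis (CH) a single field can be a Hardy field, a pantachie and an ultrapower of $\R$. Our results concern Hardy fields only; we make no claim about o-minimality or closure under composition.

Our proof owes much to earlier work. Building a germ backwards from its iterated logarithmic derivatives is Sj\"odin's idea, and our three types of cuts correspond to those distinguished in \cite{gaps}. The deep input is the theory of Hardy fields developed in \cite{adh,max}. The new step is to modify a germ in continuous one-parameter families that preserve all inequalities imposed so far, so that the intermediate value theorem lets it hit the next point. Unlike the theorem of \cite{gaps}, ours requires the ground field to be countable or short.

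After collecting the background in Section~\ref{sec:prelim}, we attach a sequence of cuts to the data $(t_k,w_k)$ in Section~\ref{sec:cuts}. Section~\ref{sec:imm} treats the case in which one of these cuts is immediate (Construction~\ref{con:imm}). Section~\ref{sec:val} treats the other two cases, one of which is transexponential (Construction~\ref{con:val}). In Section~\ref{sec:main} we obtain the interpolation theorem (Theorem~\ref{thm:main}). From it we derive a curve selection lemma for arbitrary sets (Corollary~\ref{cor:curve}) and an order theoretic description of the intersection of all maximal Hardy fields (Corollary~\ref{cor:E}). Finally, Section~\ref{sec:hyper} characterises Ramsey ultrafilters by interpolation (Theorem~\ref{thm:ramsey}) and realises their ultrapowers as Hardy fields (Theorem~\ref{thm:ch}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Hardy fields}
We write $\N=\{1,2,\dots\}$. All germs are taken at $+\infty$, and we use the same letter for a germ and a representative. Let $\Ci$ be the ring of germs that are eventually $\mathcal C^r$ for each $r$. A \textbf{Hardy field} is a subfield $H$ of $\Ci$ that is closed under differentiation. A germ $y$ is \textbf{$H$-hardian} if it lies in a Hardy field containing $H$. Equivalently, $y\in\Ci$ and for each differential polynomial $P\in H\{Y\}$ the germ $P(y)$ is eventually zero or eventually non-zero. We say \textbf{hardian} for $\Q$-hardian. Every Hardy field lies in a maximal one. Maximal Hardy fields contain $\R$, are real closed and are closed under $\exp$, $\log$ and taking primitives.

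We write $f\preceq g$ for $f=O(g)$, $f\prec g$ for $f=o(g)$, and $f\asymp g$ for $f\preceq g\preceq f$. On a Hardy field these relations express the natural valuation. We set $f^\dagger=f'/f$ and call $f$ \textbf{integrable} if $\int^\infty|f|<\infty$. In a Hardy field, the derivative of a bounded germ is integrable, and $f\prec g$ whenever $f$ is integrable and $g$ is not. Moreover, for $f,g>0$,
\begin{equation}\label{eq:dagger}
\begin{aligned}
f\prec g&\iff g^\dagger-f^\dagger\text{ is positive and non-integrable},\\
f\asymp g&\iff g^\dagger-f^\dagger\text{ is integrable}.
\end{aligned}
\end{equation}
For non-integrable $\phi>0$ we set $\partial_\phi f=f'/\phi$. Within a Hardy field, $f\preceq1$ implies $\partial_\phi f\prec1$.

\begin{lemma}\label{lem:hardy}
Let $\sigma\preceq n$ be positive elements of a Hardy field, with $\sigma$ non-integrable. Then $(n/\sigma)^\dagger\prec n$.
\end{lemma}

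\begin{proof}
Since $\sigma/n$ is bounded, we have $(\sigma/n)(n/\sigma)^\dagger=-(\sigma/n)'\prec\sigma$.
\end{proof}

We call a Hardy field \textbf{closed} if it contains $\R$ and is Liouville closed, $\omega$-free and newtonian in the sense of \cite{adh}. Such a field is real closed and closed under $\exp$, $\log$ and taking primitives. The remaining properties enter only through Theorem~\ref{thm:newton}. A Hardy field is \textbf{short} if each of its subsets has a countable cofinal and a countable coinitial subset.

\begin{theorem}\label{thm:closed}
\begin{enumerate}
\item \cite{max} Every Hardy field has a closed, differentially algebraic Hardy field extension.
\item \cite{short} Differentially algebraic Hardy field extensions of short Hardy fields are short.
\end{enumerate}
\end{theorem}

Part (ii) is not needed for our results on countable Hardy fields.

\subsection{Cuts}
Let $K$ be a closed Hardy field. A \textbf{cut} is a partition $K=A\cup B$ with $A<B$, where one side may be empty. For $a\in K$, set $\eps(a)=1$ if $a\in A$ and $\eps(a)=-1$ if $a\in B$, and let
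$$S(a)=\{m\in K^{>0}\mid a+\eps(a)m\text{ lies on the same side as }a\}.$$
This is an initial segment of $K^{>0}$. We call $a$ a \textbf{centre} if $2S(a)\subseteq S(a)$. In that case
\begin{equation}\label{eq:group}
S(a)=\{m\in K^{>0}\mid A+m=A\},
\end{equation}
so $S(a)$ does not depend on the centre. The cut is \textbf{valuational} if it has a centre and \textbf{immediate} otherwise.

For an immediate cut and $a\in K$, fix $\delta(a)\in S(a)$ with $2\delta(a)\notin S(a)$. Then $a-2\delta(a)\in A$ and $a+2\delta(a)\in B$. Hence $a-b\preceq\max\{\delta(a),\delta(b)\}$ for all $a,b\in K$, and $a-b\asymp\delta(a)$ if $\delta(b)\prec\delta(a)$.

\begin{lemma}\label{lem:better}
If the cut is immediate, then for each $a\in K$ there is $b\in K$ with $\delta(b)\prec\delta(a)$.
\end{lemma}

\begin{proof}
Let $c=\sup\{r\in\R\mid a+r\delta(a)\in A\}$ and $b=a+c\delta(a)$. For any real $r>0$, the elements $b\pm r\delta(a)$ lie on opposite sides, so $\delta(b)<r\delta(a)$.
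\end{proof}

\begin{theorem}[\cite{adh}]\label{thm:newton}
Let $(A,B)$ be an immediate cut and let $P\in K\{Y\}\setminus\{0\}$. Then there are $a\in K$ and $m,\phi\in K^{>0}$, with $\delta(a)\prec m$ and $\phi$ non-integrable, such that the following holds. If $P(a+mY)$ is written as a polynomial in $Y,\partial_\phi Y,\partial_\phi^2Y,\dots$, then $P(a)\neq0$ and all coefficients other than the constant term $P(a)$ are $\prec P(a)$.
\end{theorem}

\begin{proof}
We indicate how to read this off from \cite{adh}. By Lemma~\ref{lem:better}, there is a well-indexed sequence $(a_\rho)$ such that $(\delta(a_\rho))$ is strictly $\prec$-decreasing and $\preceq$-coinitial in $\delta(K)$. It is a pseudo-Cauchy sequence without pseudolimit in $K$. Let $\ell$ be a pseudolimit in an immediate asymptotic extension \cite[Section~11.4]{adh}; then $\ell-a\asymp\delta(a)$ for all $a\in K$.

By \cite[Theorem~14.0.2]{adh}, $K$ has no proper immediate differentially algebraic asymptotic extension. So by \cite[Lemma~11.4.8]{adh}, $P$ does not vanish at $(K,\ell)$. This means that $\operatorname{ndeg}_{\prec\mathfrak v}P_{+a}=0$ for some $a\in K$ and some positive $\mathfrak v\succ\delta(a)$. For $m=\sqrt{\delta(a)\mathfrak v}$, the polynomial $P(a+mY)$ then has Newton degree $0$. By the definition of Newton degree, our assertion holds for all sufficiently small active $\phi$, and the active elements of $K$ are the non-integrable ones.
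\end{proof}

\subsection{Ultrafilters}
All ultrafilters are non-principal ultrafilters on $\N$. Such a $\U$ is \textbf{Ramsey} if every map $\N\to\N$ is constant or injective on some member of $\U$. We use the following standard property \cite{booth,grigorieff}. Suppose that a set $X_{\mathbf k}\in\U$ is assigned to each finite sequence $\mathbf k$ in $\N$. Call $k_1<k_2<\dots$ a \textbf{branch} if $k_j\in X_{(k_1,\dots,k_{j-1})}$ for all $j$. Branches always exist, and if $\U$ is Ramsey, then some branch has its range in $\U$. Ramsey ultrafilters exist under CH, but it is consistent with ZFC that there are none \cite{kunen}.

\section{Cuts induced by a sequence}\label{sec:cuts}

\textbf{In Sections~\ref{sec:cuts} to \ref{sec:val}, $K$ is a closed Hardy field and $H\subseteq K$ is a Hardy field such that}
\begin{equation}\label{eq:small}
H\text{ is countable}\quad\text{or}\quad H=K\text{ and }K\text{ is short}.
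\end{equation}
Adjoining countably many elements of $K$ to $H$ preserves \eqref{eq:small}. We also fix real numbers $t_1<t_2<\dots$ tending to infinity, real numbers $w_k$ and an ultrafilter $\U$. `Almost all $k$' refers to $\U$.

\begin{definition}
The data are \textbf{$H$-steerable} if sets $X_{\mathbf k}\in\U$ can be assigned to the finite sequences $\mathbf k$ in such a way that for every branch $(k_j)$ some $H$-hardian $y$ satisfies $y(t_{k_j})=w_{k_j}$ for all $j$.
\end{definition}

We will show that the data are always $H$-steerable. This is clear if some $a\in K$ satisfies $a(t_k)=w_k$ for almost all $k$, so \textbf{we assume that there is no such $a$}. We then obtain a cut
$$A_0=\{a\in K\mid a(t_k)<w_k\text{ for almost all }k\},\qquad B_0=K\setminus A_0,$$
and each $b\in B_0$ satisfies $b(t_k)>w_k$ for almost all $k$.

\begin{definition}
Suppose that $(A_i,B_i)$ is defined and valuational. Choose a centre $a_i$, and set $\eps_i=\eps(a_i)$, $S_i=S(a_i)$ and $L_i=K^{>0}\setminus S_i$. The \textbf{derived cut} is given by
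$$A_{i+1}=\{n^\dagger\mid n\in S_i\},\qquad B_{i+1}=\{n^\dagger\mid n\in L_i\}.$$
\end{definition}

This is indeed a cut by \eqref{eq:dagger}: every element of $K$ is of the form $n^\dagger$ with $n>0$, and $s\prec u$ for all $s\in S_i$ and $u\in L_i$. By \eqref{eq:group}, it does not depend on the choice of $a_i$.

For a function $y$ we set
\begin{equation}\label{eq:levels}
y_0=y,\qquad m_i=\eps_i(y_i-a_i),\qquad y_{i+1}=m_i^\dagger,
\end{equation}
as long as the $m_i$ are positive. Conversely, suppose that $m_0,\dots,m_{j-1}$ are positive at time $T$, and \textbf{prescribe} a piecewise continuous function $y_j$ on $[T,\infty)$. Solving $m_i'=m_iy_{i+1}$ for $i=j-1,\dots,0$ then continues $y$ beyond $T$, with $m_0,\dots,m_{j-1}$ positive and continuous. If $y_j$ is eventually continuous, then $y$ is eventually $\mathcal C^j$. A closed or maximal Hardy field that contains $a_0,\dots,a_{j-1}$ and the germ of $y_j$ also contains the germ of $y$.

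\begin{lemma}\label{lem:hit}
Let $(y^\tau)_{\tau\in[\alpha,\beta]}$ be such continuations, with $y^\tau(t)$ continuous in $\tau$ for each $t$. Suppose that the germs of $y^\alpha_j$ and $y^\beta_j$ lie in $K$, on opposite sides of $(A_j,B_j)$. Then for almost all $k$ there is $\tau$ with $y^\tau(t_k)=w_k$.
\end{lemma}

\begin{proof}
For $y\in K$, we have $y_{i+1}\in A_{i+1}$ if and only if $m_i\in S_i$, that is, if and only if $y_i$ lies on the same side as $a_i$. Hence $y^\alpha$ and $y^\beta$ lie on opposite sides of $(A_0,B_0)$. So $w_k$ lies between $y^\alpha(t_k)$ and $y^\beta(t_k)$ for almost all $k$, and the intermediate value theorem applies.
\end{proof}

Both constructions below proceed in stages. Each stage starts with a function whose germ lies in $K$, changes it only beyond the points already hit, and hits one further point $(t_k,w_k)$. The index $k$ may be any element of a set in $\U$ that depends on the earlier stages. All other choices are made by a fixed rule, so this defines the sets $X_{\mathbf k}$.

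\section{Immediate cuts}\label{sec:imm}

\textbf{In this section, we assume that $(A_d,B_d)$ is immediate for some $d\geq0$}, and $\delta$ refers to this cut. We may assume that $a_0,\dots,a_{d-1}\in H$.

\begin{definition}
A \textbf{tube} is a tuple $(a,m,\phi,r)$ with $a\in K$, $m,\phi\in K^{>0}$ and $r\in\N$, where $\delta(a)\prec m$ and $\phi$ is non-integrable. A function $z$ \textbf{lies in} this tube at time $t$ if
$$\left|\partial_\phi^i\left(\frac{z-a}{m}\right)(t)\right|\leq1\qquad(0\leq i\leq r).$$
\end{definition}

By Theorem~\ref{thm:newton}, for each non-zero $P\in H\{Y\}$ there is a tube $\T_P$ such that $P(z)$ is eventually non-zero whenever $z$ eventually lies in $\T_P$. By \eqref{eq:small} and Lemma~\ref{lem:better}, we can choose $b_0,b_1,\dots\in K$ such that the germs $n_j=\delta(b_j)$ satisfy $n_0\succ n_1\succ\cdots$, and such that for each $\T_P=(a,m,\phi,r)$ we have $n_j\preceq m$ for some $j$. For $j\geq1$ set
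$$\phi_j=(n_{j-1}/n_j)^\dagger,\qquad\T_j=(b_{j+1},n_j,\phi_j,j).$$
By \eqref{eq:dagger}, $\T_j$ is a tube.

\begin{lemma}\label{lem:tubes}
Let $\T=(a,m,\phi,r)$ be a tube with $n_{j-1}\preceq m$ and $r\leq j$. Then for all sufficiently large $t$, any function that lies in $\T_j$ at time $t$ lies in $\T$ at time $t$.
\end{lemma}

\begin{proof}
Let $u=n_j/m\prec1$. Call $f\in K$ \emph{moderate} if $f\preceq u^{-\eta}$ for all real $\eta>0$. Since $(u^\eta)'\prec\phi$, the germ $u^\dagger/\phi$ is moderate. Since $1\prec\log(n_{j-1}/n_j)\preceq\log u$, we have $\phi_j\preceq u^\dagger$, so $\phi_j/\phi$ is moderate as well. The moderate germs form a ring. This ring is closed under $\partial_\phi$, because for $f=u^{-\eta}h$ with $h\preceq1$ we have
$$\partial_\phi f=u^{-\eta}\left(\partial_\phi h-\eta hu^\dagger/\phi\right)\preceq u^{-2\eta}.$$

Now write $(z-a)/m=b+u\chi$, where $\chi=(z-b_{j+1})/n_j$ and $b=(b_{j+1}-a)/m\prec1$. As $\partial_\phi=(\phi_j/\phi)\partial_{\phi_j}$, induction on $i$ gives
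$$\partial_\phi^i(b+u\chi)=\partial_\phi^ib+\sum_{l\leq i}uc_{il}\,\partial_{\phi_j}^l\chi$$
with moderate $c_{il}$ that do not depend on $z$. It remains to note that $\partial_\phi^ib\prec1$ and $uc_{il}\prec1$.
\end{proof}

\begin{construction}\label{con:imm}
We construct $y$ by prescribing $z=y_d$. For each $j$, fix a smooth function $\theta_j\colon\R\to[0,1]$ that vanishes on $(-\infty,0]$, is eventually $1$, and whose derivatives of orders $1,\dots,j$ are at most $1$ in absolute value. Set
$$\Theta_{j,T}(t)=\theta_j\left(\int_T^t\phi_j\right).$$
Then $|\partial_{\phi_j}^i\Theta_{j,T}|\leq1$ for $i\leq j$, and $\Theta_{j,T}$ is eventually $1$.

Stage $j$ starts with $z=b_{j+1}$ on $[T_j,\infty)$, where $T_j$ is so large that the germs in $\T_j$ are $\mathcal C^j$ there. For $j=1$ we take any $y\in K$ with $y_d=b_2$. The stage has two steps.
\begin{enumerate}
\item \emph{Hitting a point.} For $\tau\in[-1,1]$, prescribe $z^\tau=b_{j+1}+\tau n_j\Theta_{j,T_j}$ on $[T_j,\infty)$. Each $z^\tau$ lies in $\T_j$. The germs $b_{j+1}\pm n_j$ lie on opposite sides of the cut, as $\delta(b_{j+1})\prec n_j$. By Lemma~\ref{lem:hit}, for almost all $k$ some $\tau$ gives $y^\tau(t_k)=w_k$. Choose such $k=k_j$ and $\tau$.

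\item \emph{Entering the next tube.} Take $T>t_{k_j}$ with $\Theta_{j,T_j}=1$ on $[T,\infty)$. Continue by $z=b_{j+1}+\tau n_j(1-\Theta_{j,T})$ until $z$ has returned to $b_{j+1}$. From a later time $T'$ on, continue by
$$z=b_{j+1}+(b_{j+2}-b_{j+1})\Theta_{j,T'}.$$
Since $\beta=(b_{j+2}-b_{j+1})/n_j$ satisfies $\partial_{\phi_j}^i\beta\prec1$ for all $i$, the function $z$ stays in $\T_j$ if $T'$ is large. Eventually $z=b_{j+2}$. Choose $T_{j+1}>T_j+1$ beyond that time, and so large that from then on $\T_{j+1}$ is contained in $\T_j$ in the sense of Lemma~\ref{lem:tubes}.\qed
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:imm}
If some $(A_d,B_d)$ is immediate, then the data are $H$-steerable.
\end{proposition}

\begin{proof}
For each $j$, the function $z$ resulting from Construction~\ref{con:imm} is $\mathcal C^j$ and lies in $\T_j$ on $[T_j,\infty)$. By Lemma~\ref{lem:tubes}, it eventually lies in every $\T_P$. Hence $z$ is $H$-hardian. A maximal Hardy field containing $H$ and $z$ contains $y$, and $y(t_{k_j})=w_{k_j}$ for all $j$.
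\end{proof}

\section{Nested and wide cuts}\label{sec:val}

\textbf{In this section, we assume that all cuts $(A_i,B_i)$ are valuational.}

\begin{lemma}\label{lem:structure}
Let $i\geq1$.
\begin{enumerate}
\item $S_i$ contains a non-integrable element.
\item $S_i$ has no $\preceq$-greatest element and $L_i$ has no $\preceq$-least element.
\item Suppose that $S_i\subseteq S_{i+1}$, and let $\sigma\in S_i$ be non-integrable. Then for all $l>i$ we have $S_l=S_i$, and $\sigma^\dagger$ is a centre of $(A_l,B_l)$ that lies in $A_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:dagger} and \eqref{eq:group}, $S_i$ contains all positive integrable elements of $K$. Assume that it contains no others. We show that no $g^\dagger$ with $g>0$ is a centre of $(A_{i+1},B_{i+1})$, which is a contradiction.

If $g$ is integrable, let $G=\int_t^\infty g$. Then $g^\dagger+rg/G=(gG^{-r})^\dagger$ lies in $A_{i+1}$ for $r=0,\frac12$ but not for $r=1$. If $g$ is non-integrable, let $G$ be a primitive of $g$. Then $g^\dagger-rg/G=(gG^{-r})^\dagger$ lies in $B_{i+1}$ for $r=0,1$ but not for $r=2$.

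(ii) Let $m>0$ be non-integrable. If $n$ is $\preceq$-greatest in $S_i$, then $n^\dagger\in A_{i+1}$ and $n^\dagger+m\in B_{i+1}$. If $n$ is $\preceq$-least in $L_i$, then $n^\dagger\in B_{i+1}$ and $n^\dagger-m\in A_{i+1}$. In both cases $m\notin S_{i+1}$, contradicting (i).

(iii) For $n\in S_i\subseteq S_{i+1}$ we have $\sigma^\dagger+n\in A_{i+1}$ by \eqref{eq:group}. Conversely, $n^\dagger\leq\sigma^\dagger+n$ for all $n\in S_i$, by \eqref{eq:dagger} if $n\prec\sigma$ and by Lemma~\ref{lem:hardy} otherwise. So $A_{i+1}$ is the downward closure of $\sigma^\dagger+S_i$. Hence $\sigma^\dagger$ is a centre and $S_{i+1}=S_i$. All later cuts therefore coincide with $(A_{i+1},B_{i+1})$.
\end{proof}

Let $d$ be the least $i\geq1$ with $S_i\subseteq S_{i+1}$. If there is none, we set $d=\infty$ and speak of the \textbf{nested case}. Otherwise we speak of the \textbf{wide case}. There we fix a non-integrable $\sigma\in S_d$ and take $a_l=\sigma^\dagger$ for $l>d$, so that \eqref{eq:levels} becomes
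\begin{equation}\label{eq:wide}
m_{l-1}^\dagger=\sigma^\dagger+m_l\qquad(l>d).
\end{equation}

\begin{remark}\label{rmk:empty}
In the wide case, $S_d$ is closed under $n\mapsto\sigma\exp\int n$. Passing from $S_d$ to $L_d$ thus requires transexponential growth.

It may happen that $L_j=\emptyset$ for some $j\geq1$. Then $A_j$ or $B_j$ is empty, so $S_{j-1}$ or $L_{j-1}$ is empty. As $S_i\neq\emptyset$ for $i\geq1$, it follows that $L_1=\emptyset$. Hence $d=1$ and $L_i=\emptyset$ for all $i\geq1$. Moreover, either $L_0=\emptyset$ and $\eps_1=1$, or $S_0=\emptyset$ and $\eps_1=-1$.\qed
\end{remark}

We may assume that $H$ contains all $a_i$, a non-integrable element of $S_i$ for each $i\geq1$, and an element of $S_i\cap L_{i+1}$ for $1\leq i<d$. A \textbf{requirement} of level $i\geq1$ is an inequality $s\leq m_i$ with $s\in S_i\cap H$, or an inequality $m_i\leq u$ with $u\in L_i\cap H$.

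\begin{lemma}\label{lem:criterion}
Let $y\in\Ci$ be such that all $m_i$ are eventually positive and each requirement holds eventually. In the wide case, suppose also that $m_j\leq m_{j-1}/2$ eventually, for each $j>d$. Then $y$ is $H$-hardian.
\end{lemma}

\begin{proof}
Let $i\geq1$. Since $S_i\cap H$ and $L_i\cap H$ are closed under positive rational multiples, we have $s\prec m_i\prec u$ for all $s\in S_i\cap H$ and $u\in L_i\cap H$. In particular, $m_i$ is non-integrable. Moreover, $m_{i+1}\prec m_i$. For $i<d$ this follows from $S_i\cap L_{i+1}\cap H\neq\emptyset$. For $i\geq d$ it follows from
$$(m_{i+1}/m_i)^\dagger=m_{i+2}-m_{i+1}\leq-m_{i+1}/2.$$

Consider a monomial $f=c\prod_lm_l^{e_l}$ with $c\in H^{>0}$ and integers $e_l$ that are not all zero. Let $i\geq0$ be least with $e_i\neq0$. By \eqref{eq:levels},
$$f^\dagger=\tilde c+\bigl(e_i\eps_{i+1}+o(1)\bigr)m_{i+1}\quad\text{for some }\tilde c\in H.$$
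Either $\tilde c\prec m_{i+1}$ or $m_{i+1}\prec\tilde c$. So $f^\dagger$ eventually has constant sign and absolute value at least $m_{i+1}/2$. Hence $f$ tends to $0$ or to $\infty$.

It follows that every non-zero polynomial in $m_0,m_1,\dots$ over $H$ has a dominant term and is therefore eventually non-zero. The ring $H[m_0,m_1,\dots]$ contains $y$ and is closed under differentiation by \eqref{eq:levels}. Its fraction field is thus a Hardy field.
\end{proof}

\begin{lemma}\label{lem:intervals}
For $j\geq1$ there are intervals $J_j=[s_j,u_j]$ with $s_j\in S_j$ and $u_j\in L_j$, and with $s_j\geq\sigma$ if $j>d$, such that the following hold.
\begin{enumerate}
\item $a_{j+1}+\eps_{j+1}J_{j+1}\subseteq[s_j^\dagger,u_j^\dagger]$.
\item If for every sufficiently large $j$ we have $m_j\in J_j$ eventually, then each requirement holds eventually.
\end{enumerate}
If the $L_j$ are empty, then all upper bounds are omitted.
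\end{lemma}

\begin{proof}
Let $\alpha\in A_{i+1}$ and $\beta\in B_{i+1}$. If $s\in S_{i+1}$ is large enough and $u\in L_{i+1}$ is small enough, then $a_{i+1}+\eps_{i+1}[s,u]\subseteq[\alpha,\beta]$. This allows us to achieve (i) recursively.

Now let $s\in S_i$ and $u\in L_i$. By Lemma~\ref{lem:structure}(ii), there are $\tilde s\in S_i$ and $\tilde u\in L_i$ with $s\prec\tilde s$ and $\tilde u\prec u$. If $\tilde s^\dagger\leq y_{i+1}\leq\tilde u^\dagger$ eventually, then integration gives $s\leq m_i\leq u$ eventually. Together with the first paragraph and induction, this shows that for any $j>i$, a requirement of level $i$ follows from $m_j$ eventually lying in a suitable interval.

By \eqref{eq:small}, there is a countable list of requirements that implies all the others. We choose $J_{j+1}$ so small that it enforces those among the first $j$ of them whose level is at most $j$.
\end{proof}

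Set $j_0=1$ in the nested case and $j_0=d+1$ in the wide case.

\begin{definition}
Let $j\geq j_0$. We call $y$ \textbf{$j$-admissible} at a given time if $m_j\in J_j$ at that time and, in the wide case, also $m_j\leq m_{j-1}/2$. For $q\in K$, the \textbf{$q$-continuation} of $y$ from time $T$ at level $j$ is obtained by prescribing, on $[T,\infty)$,
$$m_j=q\quad\text{in the nested case},\qquad m_j=\min\{q,m_{j-1}/2\}\quad\text{in the wide case}.$$
\end{definition}

In the wide case, this means that $x=m_{j-1}$ solves
\begin{equation}\label{eq:feedback}
x'=x\left(\sigma^\dagger+\min\{q,x/2\}\right).
\end{equation}
For positive $q$, positive solutions exist for all later times and depend continuously on $q$.

\begin{lemma}\label{lem:control}
Let $j\geq j_0$. For all sufficiently large $T$ and all $y$ that are $j$-admissible at time $T$, the following hold.
\begin{enumerate}
\item If $y$ is $(j+1)$-admissible on $[T,T']$, then it is $j$-admissible on $[T,T']$.
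\item Let $q\in K$ satisfy $q\in J_j$ on $[T,\infty)$. Then the $q$-continuation is $j$-admissible on $[T,\infty)$, and eventually $m_j=q$.
\item For almost all $k$ there is $q$ as in \textup{(ii)} whose $q$-continuation takes the value $w_k$ at $t_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:intervals}(i), $m_j/s_j$ is non-decreasing and $m_j/u_j$ is non-increasing on $[T,T']$. In the wide case, also $(m_j/m_{j-1})^\dagger=m_{j+1}-m_j<0$.

(ii) Only the wide case needs proof. By Lemma~\ref{lem:hardy}, we may assume that $(s_j/\sigma)^\dagger<s_j$ on $[T,\infty)$. We have $x(T)\geq2s_j(T)$. Whenever $x=2s_j$, equation \eqref{eq:feedback} gives
$$(x/s_j)^\dagger=s_j-(s_j/\sigma)^\dagger>0.$$
So $x\geq2s_j$ throughout, which proves admissibility.

In the same way, if $x\geq2q$ at one sufficiently late time, then this holds at all later times, and so $m_j=q$ eventually. Otherwise $x<2q$ on a half-line, where \eqref{eq:feedback} gives $(\sigma/x)'=-\sigma/2$. This is impossible, as $\sigma/x$ is positive and $\sigma$ is non-integrable.

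(iii) If $L_j\neq\emptyset$, apply (ii) and Lemma~\ref{lem:hit} to $q=(1-\tau)s_j+\tau u_j$ for $\tau\in[0,1]$.

Now let $L_j=\emptyset$, so that $d=1$ by Remark~\ref{rmk:empty}. Let $y^\tau$ be the $\tau s_j$-continuation for $\tau\geq1$, and let $x^\tau$ be the corresponding solution of \eqref{eq:feedback}. The solution of $x^\dagger=\sigma^\dagger+x/2$ with the same initial value satisfies $(\sigma/x)'=-\sigma/2$, so it tends to infinity at a finite time $T^*$. On any compact subinterval of $[T,T^*)$, it coincides with $x^\tau$ for large $\tau$. Moreover, $x^\tau/\sigma$ increases with $t$.

Hence, as $\tau\to\infty$, we have $m_{j-1}\to\infty$ uniformly on compact subsets of $(T^*,\infty)$. By \eqref{eq:wide} and the positivity of the $m_l$, the same holds for $m_{j-2},\dots,m_1$. Since $m_0^\dagger=a_1+\eps_1m_1$, there are two possibilities for $t_k>T^*$.
\begin{itemize}
\item If $L_0=\emptyset$, then $\eps_1=1$ and $\eps_0y^\tau(t_k)\to\infty$. Here $y^1\in K$ lies on the same side as $a_0$, so $\eps_0y^1(t_k)<\eps_0w_k$ for almost all $k$.
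\item If $S_0=\emptyset$, then $\eps_1=-1$ and $y^\tau(t_k)\to a_0(t_k)$. Here $y^1\in K$ and $a_0$ lie on opposite sides, so $w_k$ lies strictly between $y^1(t_k)$ and $a_0(t_k)$ for almost all $k$.
\end{itemize}
In both cases the intermediate value theorem provides $\tau$.
\end{proof}

\begin{construction}\label{con:val}
Stage $j\geq j_0$ starts with a function $y$ that has its germ in $K$ and is $j$-admissible on $[T_j,\infty)$, where $T_j$ is large enough for Lemma~\ref{lem:control}. For $j=j_0$ we take any $y\in K$ with $m_{j_0}=s_{j_0}$. In the wide case it satisfies $m_d\succeq\sigma$ by \eqref{eq:wide}, so $m_{d+1}\prec m_d$ by Lemma~\ref{lem:hardy}. Again each stage has two steps.
\begin{enumerate}
\item \emph{Hitting a point.} By Lemma~\ref{lem:control}(iii), for almost all $k$ some $q$-continuation from $T_j$ takes the value $w_k$ at $t_k$. Choose such a $k$ and pass to this continuation.

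\item \emph{Raising the level.} One endpoint of $a_{j+1}+\eps_{j+1}J_{j+1}$ lies in $A_{j+1}$. Write it as $p^\dagger$ with $p\in S_j$. By Lemma~\ref{lem:intervals}(i), $p^\dagger\geq s_j^\dagger$, so $p\succeq s_j$. Multiplying $p$ by a constant, we may assume that $p\in J_j$. From a sufficiently late time beyond $t_k$, pass to the $p$-continuation at level $j$.

Eventually $m_j=p$, and then $m_{j+1}$ is an endpoint of $J_{j+1}$. In the wide case, $m_{j+1}=(p/\sigma)^\dagger\prec m_j$ by Lemma~\ref{lem:hardy}. So $y$ is $(j+1)$-admissible from some time $T_{j+1}>T_j+1$ on. We take $T_{j+1}$ large enough for Lemma~\ref{lem:control} at levels $j$ and $j+1$.\qed
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:val}
If all cuts $(A_i,B_i)$ are valuational, then the data are $H$-steerable.
\end{proposition}

\begin{proof}
Let $y$ result from Construction~\ref{con:val}. After time $T_{j+1}$ only levels above $j$ are prescribed, so $y_j$ is eventually continuous. As this holds for every $j$, we have $y\in\Ci$.

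By construction, $y$ is $l$-admissible on $[T_l,T_{l+1}]$ for each $l\geq j_0$. By Lemma~\ref{lem:control}(i) and downward induction, it is $j$-admissible on $[T_j,\infty)$ for each $j\geq j_0$. Lemmas~\ref{lem:intervals}(ii) and \ref{lem:criterion} now show that $y$ is $H$-hardian. It passes through all the chosen points.
\end{proof}

\section{The interpolation theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $H$ be a countable or short Hardy field, let $t_1<t_2<\dots$ be real numbers tending to infinity, and let $(w_k)$ be any sequence in $\R$.
\begin{enumerate}
\item There is an $H$-hardian germ $y$ such that $\{k\mid y(t_k)=w_k\}$ is infinite.
\item Given a Ramsey ultrafilter $\U$, we can choose $y$ such that this set lies in $\U$.
\item If $H$ is countable and consists of analytic germs, then $y$ can be chosen analytic in both \textup{(i)} and \textup{(ii)}.
\end{enumerate}
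\end{theorem}

\begin{proof}
By Theorem~\ref{thm:closed}, $H$ lies in a closed Hardy field $K$. If $H$ is uncountable, we take $K$ short and replace $H$ by $K$. Then \eqref{eq:small} holds. By Propositions~\ref{prop:imm} and \ref{prop:val}, the data are $H$-steerable with respect to any ultrafilter. Any branch gives (i), and a branch with range in $\U$ gives (ii).

For (iii), let $y$ be as in (i) or (ii). Suppose first that $P(y)=0$ for some non-zero $P\in H\{Y\}$. Take $P$ of least order $r$, and then of least degree. Then $(\partial P/\partial Y^{(r)})(y)$ is eventually non-zero. So $y$ is analytic, by the implicit function theorem and Cauchy's theorem on analytic differential equations.

Now suppose that $P(y)$ is eventually non-zero for each of the countably many non-zero $P\in H\{Y\}$. Then there is a positive continuous germ $\eta$ with the following property: if $z\in\Ci$ and $(z-y)^{(i)}\preceq\eta$ for all $i$, then $P(z)/P(y)\to1$ for all these $P$. Any such $z$ is $H$-hardian.

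Choose real entire functions $p$ and $h$ such that $p(t_k)=y(t_k)$ for all large $k$, and such that the real zeros of $h$ are simple and are exactly the $t_k$. Then $g=(y-p)/h$ lies in $\Ci$. By Whitney's approximation theorem \cite{whitney}, in the form used in \cite{analytic}, for any positive continuous germ $\tilde\eta$ there is an analytic germ $\tilde g$ with $(\tilde g-g)^{(i)}\preceq\tilde\eta$ for all $i$. Take $\tilde\eta$ such that $\tilde\eta h^{(i)}\preceq\eta$ for all $i$. Then $z=p+h\tilde g$ is analytic and $H$-hardian, and it agrees with $y$ at all large $t_k$.
\end{proof}

\begin{example}
Let $H$ be the Hardy field generated by the iterates of $\exp$, and let $w_k=T_\R(k)$. We obtain an analytic $H$-hardian germ that agrees with $T_\R$ at infinitely many integers. It is necessarily transexponential. The same applies to any faster growing sequence.\qed
\end{example}

The curve selection lemma of tame geometry has the following counterpart for sets that are subject to no assumption.

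\begin{corollary}\label{cor:curve}
Let $X\subseteq\R^n$ have $0$ as an accumulation point. Then there are analytic germs $y_1,\dots,y_n$ in a common Hardy field that tend to $0$ and satisfy $(y_1(t),\dots,y_n(t))\in X\setminus\{0\}$ for arbitrarily large $t$.
\end{corollary}

\begin{proof}
Take a sequence in $X\setminus\{0\}$ that tends to $0$. Apply Theorem~\ref{thm:main} to one coordinate after the other, each time passing to a subsequence and adjoining the new germ to $H$. Each $y_i$ has a limit, which must be $0$.
\end{proof}

Let $\mathrm E$ be the intersection of all maximal Hardy fields. Boshernitzan \cite{bosh82} showed that its elements are differentially algebraic. The next result describes $\mathrm E$ without reference to the derivatives of its elements.

\begin{corollary}\label{cor:E}
A continuous germ $f$ lies in $\mathrm E$ if and only if, for every hardian germ $y$, the difference $f-y$ is eventually zero or eventually non-zero. In particular, any such $f$ is analytic and differentially algebraic.
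\end{corollary}

\begin{proof}
If $f\in\mathrm E$, then $f$ and $y$ lie in a common Hardy field. Conversely, suppose that $f$ has the stated property, and let $H$ be a countable Hardy field. By Theorem~\ref{thm:main}, some $H$-hardian $y$ agrees with $f$ at infinitely many integers, so $f=y$. For $H=\Q$, we can take $y$ analytic. Since a differential polynomial has only finitely many coefficients, $f$ is $M$-hardian for every maximal Hardy field $M$. Hence $f\in M$.
\end{proof}

Interpolation also turns comparison principles into non-oscillation theorems.

\begin{example}
Let $F(t,Y,Z)$ be a polynomial in $Y$ and $Z$ with coefficients in a countable Hardy field $H$. Suppose that $\partial F/\partial Y\geq0$ for all large $t$ and all real $Y,Z$. Then every solution $f$ of $f''=F(t,f,f')$ on a half-line is $H$-hardian.

Indeed, let $y$ be $H$-hardian and agree with $f$ at arbitrarily large points. Then $e=y-f$ satisfies
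$$e''-\alpha e'-\beta e=y''-F(t,y,y')$$
with continuous $\alpha$ and $\beta\geq0$. The right-hand side is $H$-hardian, so it has eventually constant sign, say $\geq0$. By the maximum principle, $e\leq0$ between its zeros. Thus $e$ attains its maximum $0$ at interior points, and the strong maximum principle gives $e=0$ eventually.\qed
\end{example}

\section{Hyperreal Hardy fields}\label{sec:hyper}

For a Hardy field $M$ and an ultrafilter $\U$, \textbf{evaluation} is the embedding of ordered fields
$$\mathrm{ev}_\U\colon M\to\R^\N/\U,\qquad y\mapsto(y(k))_k/\U.$$

\begin{theorem}\label{thm:ramsey}
For an ultrafilter $\U$, the following are equivalent:
\begin{enumerate}
\item $\U$ is Ramsey.
\item Every real sequence agrees with a hardian germ on a set in $\U$.
\item For every countable Hardy field $H$, every real sequence agrees with an $H$-hardian germ on a set in $\U$.
\end{enumerate}
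\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (iii), and (iii) clearly implies (ii). A hardian germ is eventually constant or strictly monotone, so (ii) implies (i).
\end{proof}

A set of continuous germs is a \textbf{chain} if for any two distinct members $f,g$, either $f(t)<g(t)$ eventually or $g(t)<f(t)$ eventually. Following Hausdorff, we call a maximal chain a \textbf{pantachie}. Under CH, every maximal Hardy field is abstractly isomorphic to $\R^\N/\U$ as an ordered field, since both are real closed $\eta_1$-fields of cardinality $\aleph_1$ \cite{gaps}. We can now arrange that the isomorphism is evaluation.

\begin{theorem}\label{thm:ch}
Assume CH. Let $\U$ be a Ramsey ultrafilter and let $H$ be a countable Hardy field. Then there is a Hardy field $M\supseteq H$ such that
\begin{enumerate}
\item $\mathrm{ev}_\U\colon M\to\R^\N/\U$ is an isomorphism;
\item $M$ is a pantachie, and in particular a maximal Hardy field.
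\end{enumerate}
If $H$ consists of analytic germs, then so can $M$.
\end{theorem}

\begin{proof}
Enumerate $\R^\N$ as $(w^\alpha)_{\alpha<\omega_1}$. We build an increasing chain of countable Hardy fields $M_\alpha$, starting with $M_0=H$ and taking unions at limit stages. By Theorem~\ref{thm:main}, some $M_\alpha$-hardian germ $y_\alpha$ agrees with $w^\alpha$ on a set in $\U$, and $y_\alpha$ can be chosen analytic if $M_\alpha$ consists of analytic germs. Let $M_{\alpha+1}$ be the Hardy field generated by $M_\alpha$ and $y_\alpha$. The union $M$ of this chain satisfies (i).

Any continuous germ $f$ agrees with some $y\in M$ at infinitely many integers. If $M\cup\{f\}$ is a chain, this forces $f=y$. Hence (ii) holds.
\end{proof}

\begin{corollary}
If ZFC is consistent, then it neither proves nor refutes that evaluation maps some Hardy field onto some ultrapower $\R^\N/\U$.
\end{corollary}

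\begin{proof}
The statement holds under CH by Theorem~\ref{thm:ch}. By Theorem~\ref{thm:ramsey}, it fails whenever there are no Ramsey ultrafilters.
\end{proof}

Every real function acts on the field $M$ of Theorem~\ref{thm:ch}, whether or not its germ is hardian. We apply this to the real transexponential field $(\R,\exp,T_\R)$ of \cite{kk}.

\begin{corollary}
Let $M$ be as in Theorem~\ref{thm:ch}, equipped with the exponential $y\mapsto\exp\circ y$. For $y\in M$, let $T(y)$ be the unique element of $M$ that agrees with $T_\R\circ y$ on a set in $\U$. Then $(M,\exp,T)$ is an elementary extension of $(\R,\exp,T_\R)$. In particular, it is an ordered transexponential field with the growth property in the sense of \cite{kk}.
\end{corollary}

\begin{proof}
As $M$ is maximal, it contains $\R$ and is closed under $\exp$. Evaluation is thus an isomorphism from $(M,\exp,T)$ onto the ultrapower of $(\R,\exp,T_\R)$, and \L o\'s's theorem applies.
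\end{proof}

Our constructions control differential polynomials in $y$, which involve only one argument at a time, and they meet only countably many conditions at once. We therefore leave two questions open.

\begin{question}
Does ZFC prove that some Hardy field is a pantachie?
\end{question}

\begin{question}
Does every real sequence have a subsequence that is interpolated by a function definable in an o-minimal expansion of the real field?
\end{question}

\end{document}
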